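\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\distq}{\mathrm{dist}_q}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
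\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral truncations of compact symmetric spaces]{Convergence of spectral truncations of compact symmetric spaces for the quantum Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58B34, 46L87, 53C35.}
\keywords{Spectral triples, spectral truncations, operator systems, quantum Gromov-Hausdorff distance, Dirac operators, symmetric spaces.}

\begin{abstract}
We solve the spectral truncation problem of Connes and van Suijlekom for all compact Riemannian symmetric spin spaces. Compress the continuous functions on such a space to the eigenspinors with Dirac eigenvalue in $[-\Lambda,\Lambda]$, and give the resulting operator system the Connes metric of the truncated Dirac operator. We prove that its quantum Gromov-Hausdorff distance to the original space is of exact order $1/\Lambda$. This covers round spheres, compact Lie groups with bi-invariant metrics, and spin Grassmannians, in any dimension and rank. On an arbitrary closed spin manifold we obtain the same conclusion when only functions of frequency at most $b\Lambda$ are compressed, for any fixed $b\in(0,2)$. The proofs adapt the bridge builders of Farsi, Latr\'emoli\`ere and Packer to operator systems. Frequencies close to $2\Lambda$ are handled by an approximate division of spinors by highest weight functions.
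\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Dirac operator $D$ of a closed connected Riemannian spin manifold $M$ determines its metric. As Connes observed \cite{Connes89}, the seminorm $\Lip(f)=\|[D,f]\|$ is the Lipschitz constant of a real function $f$, so the dual metric on the states of $C(M)$ is the Monge-Kantorovich metric. D'Andrea, Lizzi and Martinetti \cite{DLM}, and then Connes and van Suijlekom \cite{CvS}, asked what is left of this geometry when only a bounded part of the spectrum is available. Let $P_\Lambda$ be the spectral projection of $D$ for $[-\Lambda,\Lambda]$. The \emph{spectral truncation} $P_\Lambda C(M)P_\Lambda$ is a finite dimensional operator system, and commutators with $D$ again define a distance, possibly infinite, between its states. The \emph{spectral truncation problem} asks whether these state spaces converge to the state space of $C(M)$ in the Gromov-Hausdorff sense as $\Lambda\to\infty$. This formulation appears in \cite{vS,LvS,BGS}.

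\medskip

The answer is positive for the circle, by van Suijlekom \cite{vS}, whose estimates are of order $\log\Lambda/\Lambda$. Leimbach and van Suijlekom \cite{LvS} proved convergence for the flat tori $\R^n/2\pi\Z^n$, and Bhatt, Guin and Sharma \cite{BGS} recently extended this to noncommutative tori. There are also convergence theorems for truncations of compact groups \cite{GvS}, compact quantum groups \cite{Leimbach,Rieffel23} and groups of polynomial growth \cite{Toyota}. They concern variants of the problem, in which the seminorm on the truncation is not the commutator with the truncated Riemannian Dirac operator. Spectral truncations of $SU(2)$ are studied in \cite{Verhoeven}, and we claim no priority for that space. We know of no earlier solution of the problem for the other curved spheres, or for any irreducible symmetric space of higher rank.

\medskip

In this paper we solve the problem for every compact symmetric spin space, and we find the exact rate of convergence for Rieffel's quantum Gromov-Hausdorff distance $\distq$ \cite{Rieffel04}. This distance dominates the Gromov-Hausdorff distance between state spaces.

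Our starting point is the work of Farsi, Latr\'emoli\`ere and Packer \cite{FLP} on inductive sequences of spectral triples. They reduce convergence to the existence of a \emph{bridge builder}, a map along which the two Lipschitz balls approximate each other in norm. In their application to twisted group algebras the Hilbert subspaces reduce the Dirac operator, so compression can only lower the Lipschitz seminorm. A bridge builder then comes from an almost sharp reverse inequality, followed by a rescaling. Their theory concerns increasing sequences of C*-algebras and does not cover truncations. However, the ranges of the projections $P_\Lambda$ also reduce $D$. In Section \ref{criterion-sec} we adapt their notion, with the compression $f\mapsto P_\Lambda fP_\Lambda$ in place of their automorphism.

\medskip

Our first main result applies to every closed manifold. Let $\A=C^\infty(M,\R)$, and let $\B_R\subseteq\A$ be the span of the Laplace eigenfunctions with eigenvalue at most $R^2$.

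\begin{theorem*}[Theorem (\ref{band-thm})]
Let $D$ be an operator of Dirac type on a closed connected Riemannian manifold $M$, and let $0<b<2$. There are $C,\Lambda_0>0$ such that, if $\Lambda\geq\Lambda_0$ and $1\leq R\leq b\Lambda$, then $(P_\Lambda\B_RP_\Lambda,\Lip)$ is a compact quantum metric space and
\[
\frac1{CR}\leq\distq\big((P_\Lambda\B_RP_\Lambda,\Lip),(\A,\Lip)\big)\leq\frac CR .
\]
\end{theorem*}

The full truncation also contains the compressions of functions of frequency close to $2\Lambda$, and these are the main difficulty. Semiclassical estimates have errors measured by the size of $f$, and for such functions we have no bound for $f$ in terms of $P_\Lambda fP_\Lambda$. A similar splitting of a symbol into a central part and an edge part occurs in Rochberg's work on the Paley-Wiener space \cite{Rochberg}; for a disc, bounded operators of this kind need not have bounded symbols \cite{BP}. On a torus the difficulty disappears, because the constant Clifford matrices commute with both $P_\Lambda$ and the functions. On a curved space, Clifford multiplication generally moves spinors out of the range of $P_\Lambda$.

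On a symmetric space we overcome this as follows. A spinor at the edge of the spectrum is close to a product $\Phi\phi$, where $\Phi$ is a fixed highest weight function, and where both $\Phi\phi$ and $[D,\Phi]\phi$ lie \emph{exactly} in the range of $P_\Lambda$. Since $\Phi$, $[D,\Phi]$ and $f$ commute, we get an exact identity for $P_\Lambda fP_\Lambda$, whatever the size of $f$. It forces the edge part of a truncated function to almost anticommute with $D$. Its commutator with $D$ is then large, which is the reverse inequality we need. This gives our second main result.

\begin{theorem*}[Simplified form of Theorem (\ref{main-thm})]
Let $M$ be a compact connected Riemannian symmetric space. Let $D$ be the Dirac operator of any spin structure on $M$, or the Hodge-de Rham operator of $M$. There are $C,\Lambda_0>0$ such that, if $\Lambda\geq\Lambda_0$, then $(P_\Lambda\A P_\Lambda,\Lip)$ is a compact quantum metric space and
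\[
\frac1{C\Lambda}\leq\distq\big((P_\Lambda\A P_\Lambda,\Lip),(\A,\Lip)\big)\leq\frac C\Lambda .
\]
In particular, the state spaces of $P_\Lambda C(M)P_\Lambda$ converge to the state space of $C(M)$ for the Gromov-Hausdorff distance.
\end{theorem*}

Example (\ref{circle-ex}) shows that the first theorem fails for $b>2$, and that the second does not extend to all invariant operators of Dirac type. We make no claim about the full truncations of manifolds which are not symmetric.

\section{A Criterion for the Convergence of Spectral Truncations}\label{criterion-sec}

We first recall Rieffel's distance and fix our notation. We then prove the upper and lower bounds from which both main theorems will follow.

\subsection{Preliminaries: the Quantum Gromov-Hausdorff Distance}

\begin{definition}[\cite{Rieffel98,Rieffel04}]
A \emph{compact quantum metric space} $(A,L)$ is an order-unit space $A$ with a seminorm $L$, vanishing exactly on $\R1$, such that
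\[
\mk_L(\nu,\nu')=\sup\{|\nu(a)-\nu'(a)|:L(a)\leq1\}
\]
is a metric inducing the weak-$^\ast$ topology on the state space $\St(A)$.
\end{definition}

By \cite[Theorem 1.8]{Rieffel98}, the condition on $\mk_L$ holds if the image of $\{L\leq1\}$ in $A/\R1$ is totally bounded.

\begin{definition}[\cite{Rieffel04}]
Let $(A,L_A)$ and $(B,L_B)$ be compact quantum metric spaces. A seminorm $L$ on $A\oplus B$ is \emph{admissible} if $(A\oplus B,L)$ is a compact quantum metric space and the quotients of $L$ on $A$ and $B$ are $L_A$ and $L_B$. Then $\St(A)$ and $\St(B)$ embed isometrically in $\St(A\oplus B)$. The infimum of their Hausdorff distances, over all admissible $L$, is $\distq((A,L_A),(B,L_B))$.
\end{definition}

\begin{convention}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq1$, with Laplacian $\Delta\geq0$. We fix a nonzero Hermitian vector bundle $S$ over $M$, whose sections we call spinors, and set $\Hil=L^2(M,S)$. Inner products are linear in the second variable. The operator $D$ is \emph{of Dirac type}: it is a self-adjoint first order differential operator on $S$ with
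\[
[D,f]=-i\gamma(df),\qquad\gamma(\zeta)^\ast=\gamma(\zeta),\qquad\gamma(\zeta)^2=|\zeta|^2\quad(\zeta\in T^\ast M).
\]
The letter $C$ denotes constants which may change from line to line. They may depend on $M$, $D$ and the auxiliary data fixed in a statement, but never on $\Lambda$, $R$, $h$, a point of $M$, or the function $f$.
\end{convention}

For a complex covector $\zeta$ we have $\gamma(\zeta)^\ast\gamma(\zeta)+\gamma(\zeta)\gamma(\zeta)^\ast=2|\zeta|^2$, so
\begin{equation}\label{clifford-eq}
|\zeta|\leq\|\gamma(\zeta)\| .
\end{equation}
On $\A=C^\infty(M,\R)$ we set $\Lip(f)=\|[D,f]\|=\|df\|_\infty$. Then $(\A,\Lip)$ is a compact quantum metric space. Its states are the probability measures on $M$, with the Monge-Kantorovich metric.

\begin{notation}
Let $P_\Lambda$ be the spectral projection of $D$ for $[-\Lambda,\Lambda]$, and let $\Hil_\Lambda$ be its range. We always take $\Lambda\geq1$ large enough that $\Hil_\Lambda\neq0$. Operators on $\Hil_\Lambda$ are extended by zero to $\Hil$, and for such an operator $T$ we write $\Lip(T)=\|[D,T]\|$. We set
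\[
\tau_\Lambda(f)=P_\Lambda fP_\Lambda,\quad\Lip_\Lambda(f)=\Lip(\tau_\Lambda(f)),\quad\E_\Lambda=\tau_\Lambda(\A),\quad\E_{\Lambda,R}=\tau_\Lambda(\B_R),
\]
where $\B_R\subseteq\A$ is the sum of the eigenspaces of $\Delta$ for the eigenvalues at most $R^2$.
\end{notation}

The space $\E_\Lambda$ is the self-adjoint part of $P_\Lambda C(M)P_\Lambda$. Since $\Lip(T^\ast)=\Lip(T)$, restricting to self-adjoint elements does not change the Connes distance. Since $P_\Lambda$ commutes with $D$,
\begin{equation}\label{easy-eq}
\Lip_\Lambda(f)=\|P_\Lambda[D,f]P_\Lambda\|\leq\Lip(f).
\end{equation}

\subsection{Main result}

The first two conditions below are modelled on the definition of a bridge builder in \cite{FLP}. The third makes up for the fact that $\tau_\Lambda$ is not isometric.

\begin{definition}\label{bb-def}
Let $\E\subseteq\E_\Lambda$ be a subspace containing $P_\Lambda$, and let $\varepsilon>0$. The compression $\tau_\Lambda$ is an \emph{$\varepsilon$-bridge builder} for $\E$ if:
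\begin{enumerate}
\item for each $f\in\A$ there is $T\in\E$ with $\Lip(T)\leq\Lip(f)$ and $\|\tau_\Lambda(f)-T\|\leq\varepsilon\Lip(f)$;
\item for each $T\in\E$ there is $f\in\A$ with $\Lip(f)\leq\Lip(T)$ and $\|\tau_\Lambda(f)-T\|\leq\varepsilon\Lip(T)$;
\item for each $x\in M$ there is a unit vector $\psi\in\Hil_\Lambda$ with $|\ip{\psi}{f\psi}-f(x)|\leq\varepsilon\Lip(f)$ for all $f\in\A$.
\end{enumerate}
\end{definition}

The next proof is the usual bridge construction of \cite[Section 5]{Rieffel04}, as used in \cite{FLP}. A related criterion, with positive linear maps in both directions, is \cite[Theorem 5]{vS}.

\begin{theorem}\label{bb-thm}
If $\tau_\Lambda$ is an $\varepsilon$-bridge builder for $\E$, then $(\E,\Lip)$ is a compact quantum metric space, and
\[
c_M(\dim\E)^{-1/n}\leq\distq((\E,\Lip),(\A,\Lip))\leq2\varepsilon,
\]
where $c_M>0$ depends only on $M$.
\end{theorem}

\begin{proof}
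If $\Lip(T)=0$, then Condition (2) makes $T$ the compression of a constant. As $\E$ is finite dimensional, $(\E,\Lip)$ is a compact quantum metric space. On $\A\oplus\E$ put
\[
L(f,T)=\max\{\Lip(f),\Lip(T),\varepsilon^{-1}\|\tau_\Lambda(f)-T\|\}.
\]
This seminorm vanishes exactly on the scalars. Its unit ball is totally bounded modulo scalars by the Arzel\`a-Ascoli theorem. By Conditions (1) and (2), it is admissible.

A state of $\E$ extends to a state $\nu$ of the algebra of operators on $\Hil_\Lambda$, and it lies within $\varepsilon$ of $\nu\circ\tau_\Lambda\in\St(\A)$ for $\mk_L$. Conversely, by Condition (3), each point mass lies within $2\varepsilon$ of a vector state of $\E$. The distance to $\St(\E)$ is convex and weak-$^\ast$ continuous, so it is at most $2\varepsilon$ on all of $\St(\A)$. This proves the upper bound.

Let $d=\dim\E$. A grid in a coordinate cube provides points $x_0,\dots,x_d$ at mutual distances at least $2c_Md^{-1/n}$. Suppose an admissible seminorm puts the two state spaces at Hausdorff distance $r$. Choose $\nu_j\in\St(\E)$ within $r$ of $\delta_{x_j}$. There is a nontrivial real relation $\sum_jt_j\nu_j=0$, and evaluation at the unit gives $\sum_jt_j=0$. Normalize so that $\sum_jt_j^+=\sum_jt_j^-=1$. Both measures $\sum_jt_j^\pm\delta_{x_j}$ lie within $r$ of the state $\sum_jt_j^+\nu_j=\sum_jt_j^-\nu_j$. Their supports are at distance at least $2c_Md^{-1/n}$, so $r\geq c_Md^{-1/n}$.
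\end{proof}

\begin{remark}\label{rescale-rmk}
A small excess in a Lipschitz constant can be removed by rescaling. Suppose $\Lip(f)\leq(1+\delta)\ell$, and fix $x_0\in M$. Then $f'=f(x_0)+(f-f(x_0))/(1+\delta)$ satisfies $\Lip(f')\leq\ell$ and $\|f-f'\|_\infty\leq\delta\ell\operatorname{diam}(M)$. If $f\in\B_R$, then $f'\in\B_R$.
\end{remark}

\section{Convergence of Band-Limited Truncations of Closed Manifolds}

We now reverse Inequality \eqref{easy-eq} for functions of frequency at most $b\Lambda$, with $b<2$. No symmetry is assumed in this section.

\subsection{Preliminaries: Semiclassical Functional Calculus}

We use the following standard result, written in terms of kernels. All cutoff functions $\chi$ in this paper are real valued.

\begin{theorem}[{\cite[Proposition 2.1]{BGT}, \cite[Theorem 14.9]{Zworski}}]\label{calculus-thm}
Let $Y$ be a closed Riemannian manifold and $\chi\in C_c^\infty(\R)$. For $0<h\leq1$, the operator $\chi(h^2\Delta_Y)$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\chi(|\zeta|^2)$. Thus its kernel is $O(h^\infty)$, with all its derivatives, away from the diagonal. Moreover, if $y$ and the support of $F$ lie in a fixed compact subset of a chart, then
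\[
\chi(h^2\Delta_Y)F(y)=\int\big(a_0(y,z)+h\,a_1(y,z;h)\big)F(y+hz)\,dz .
\]
Here $a_0(y,\cdot)$ has Fourier transform $\zeta\mapsto\chi(|\zeta|_y^2)$. The functions $a_0$, $a_1$ and their $y$-derivatives decay faster than any power of $|z|$, uniformly in $y$ and $h$.
\end{theorem}

\begin{notation}
Fix a finite atlas of $M$ with unitary trivializations of $S$. Composing with affine maps, we obtain for each $x\in M$ a chart centered at $x$, defined on a fixed ball of $\R^n$, whose differential at $0$ is an isometry. These affine maps and their inverses range over a bounded set, so all estimates in these charts are uniform in $x$. We write $f_x$ for the expression of $f$ in the chart at $x$. In this chart the volume density is $1+O(|y|)$, and
\begin{equation}\label{frozen-eq}
D=D_x+\sum_jO(|y|)\partial_j+O(1),\qquad D_x=-i\sum_j\gamma_j\partial_j,
\end{equation}
where the $\gamma_j$ are constant self-adjoint Clifford matrices. Fix a smooth function $0\leq\vartheta\leq1$, compactly supported in the ball and equal to $1$ near $0$. For $f\in\A$, put
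\[
\omega^f_{x,h}(z)=\vartheta(hz)^2\,(df_x)(hz)\qquad(z\in\R^n).
\]
Let $k_\chi$ be the Schwartz function on $\R^n$ with $\int k_\chi(z)e^{-iz\cdot\zeta}dz=\chi(|\zeta|^2)$. Finally, let $\U$ be the space of Schwartz functions on $\R^n$ whose Fourier transform has compact support in the open unit ball.
\end{notation}

Since the metric is Euclidean at the center of each chart, we have
\begin{equation}\label{omega-eq}
|\omega^f_{x,h}(z)|\leq\min\{C,1+Ch|z|\}\,\Lip(f).
\end{equation}

\subsection{Main result}

Our first lemma expresses the differential of a smoothed function as an average of $\omega^f_{x,h}$. The second shows that the truncation controls certain averages of this kind.

\begin{lemma}\label{smooth-lemma}
Let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $f\in\A$, $x\in M$ and $0<h\leq1$,
\[
\|f-\chi(h^2\Delta)f\|_\infty\leq Ch\Lip(f),\qquad\Big|d\big(\chi(h^2\Delta)f\big)(x)-\int k_\chi\,\omega^f_{x,h}\Big|\leq Ch\Lip(f).
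\]
\end{lemma}

\begin{proof}
The operator $\chi(h^2\Delta)$ fixes the constants, so we may assume $f(x)=0$. Then $\|f\|_\infty\leq C\Lip(f)$. The function $F=\vartheta^2f_x$ satisfies
\[
|F(hz)|\leq Ch|z|\Lip(f),\qquad|(dF)(hz)-\omega^f_{x,h}(z)|\leq Ch|z|\Lip(f).
\]
As $f-F$ vanishes on a fixed neighborhood of $x$, it contributes $O(h)\Lip(f)$ to the value and to the differential of $\chi(h^2\Delta)f$ at $x$. We apply the formula of Theorem (\ref{calculus-thm}) to $F$. Its value at $y=0$ is $O(h)\Lip(f)$, which gives the first inequality. Now differentiate it at $y=0$. The terms where the derivative falls on $a_0$, and all terms containing $a_1$, are $O(h)\Lip(f)$. The remaining term is $\int k_\chi(z)(dF)(hz)\,dz$, which gives the second inequality.
\end{proof}

Localized states in spectral truncations were studied by Glaser and Stern \cite{GS}. We need a quantitative version at the scale $1/\Lambda$, which we prove directly.

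\begin{lemma}\label{packet-lemma}
Fix $u,v\in\U$. For $f\in\A$, $x\in M$ and $h=1/\Lambda$,
\[
\Big|\int\overline u\,v\,\omega^f_{x,h}\Big|\leq\|u\|_2\|v\|_2\,\Lip_\Lambda(f)+Ch\Lip(f).
\]
Moreover, for large $\Lambda$, Condition (3) of Definition (\ref{bb-def}) holds with $\varepsilon=C/\Lambda$.
\end{lemma}

\begin{proof}
For a Schwartz function $w:\R^n\to S_x$, let $Jw$ be the spinor given in the chart at $x$ by $y\mapsto h^{-n/2}\vartheta(y)w(y/h)$. By Equation \eqref{frozen-eq},
\begin{equation}\label{quasi-eq}
\|hDJw-JD_xw\|\leq Ch\big(\|w\|_2+\||z|\nabla w\|_2\big).
\end{equation}
Take $w=ue$, with $e\in S_x$ a unit vector, and let $w_t=e^{itD_x}w$. The Fourier transform of $w_t$ is $e^{it\gamma(\zeta)}\widehat u(\zeta)e$, and the first partial derivatives of $e^{it\gamma(\zeta)}$ have norm at most $|t|$. So the right side of \eqref{quasi-eq} for $w_t$ is at most $Ch(1+|t|)$. Duhamel's formula gives
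\[
\|e^{ithD}Jw-Jw_t\|\leq Ch(1+|t|)^2 .
\]
Choose $\chi\in C_c^\infty((-1,1))$ with $\chi(D_x)w=w$. Integrating against $\widehat\chi(t)$, we get $\|\chi(hD)Jw-Jw\|\leq Ch$. The range of $\chi(hD)$ lies in $\Hil_\Lambda$. Together with a change of variables, this yields
\begin{equation}\label{packet-eq}
\|(1-P_\Lambda)J(ue)\|\leq Ch,\qquad\|J(ue)\|=\|u\|_2+O(h).
\end{equation}

For unit vectors $e,e'\in S_x$, the same change of variables gives
\[
\ip{J(ue)}{[D,f]J(ve')}=-i\Big\langle e,\gamma\Big(\int\overline u\,v\,\omega^f_{x,h}\Big)e'\Big\rangle+O(h)\Lip(f).
\]
By \eqref{packet-eq} and \eqref{easy-eq}, the left side has modulus at most $\|u\|_2\|v\|_2\Lip_\Lambda(f)+Ch\Lip(f)$. Taking the supremum over $e,e'$ and using \eqref{clifford-eq} proves the first assertion.

For the second, fix $u\in\U$ with $\|u\|_2=1$, and let $\psi$ be the normalization of $P_\Lambda J(ue)$. Then $\|\psi-J(ue)\|\leq Ch$. We also have $\|(f-f(x))J(ue)\|\leq Ch\Lip(f)$ and $\|f-f(x)\|_\infty\leq C\Lip(f)$. Hence $|\ip{\psi}{f\psi}-f(x)|\leq Ch\Lip(f)$.
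\end{proof}

\begin{proposition}\label{reverse-prop}
Let $0<b<2$. There are $C,\Lambda_0>0$ such that $\Lip(f)\leq C\Lip_\Lambda(f)$ whenever $\Lambda\geq\Lambda_0$ and $f\in\B_{b\Lambda}$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty((-\infty,4))$ equal to $1$ on $[0,b^2]$. We first show that $k_\chi$ is an $L^1$-limit of finite sums $\sum_j\overline{u_j}v_j$ with $u_j,v_j\in\U$. By a partition of unity, $k_\chi$ is a finite sum of Schwartz functions $k_j$, where $\widehat{k_j}$ has compact support in an open ball of center $\zeta_j$ and radius $1-|\zeta_j|/2>0$. Choose a real $w\in\U$ with $w(0)=1$, and set
\[
u_j(z)=e^{-i\zeta_j\cdot z/2}w(\delta z),\qquad v_j(z)=e^{-i\zeta_j\cdot z/2}k_j(z).
\]
These functions lie in $\U$ for small $\delta>0$, and $\sum_j\overline{u_j}v_j=w(\delta\,\cdot)k_\chi$ tends to $k_\chi$ in $L^1$ as $\delta\to0$.

By \eqref{omega-eq}, we can therefore fix $\delta$ so that, for all $f$, $x$ and $h$,
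\[
\Big|\int\Big(k_\chi-\sum_j\overline{u_j}v_j\Big)\omega^f_{x,h}\Big|\leq\tfrac12\Lip(f).
\]
Let $h=1/\Lambda$ and $f\in\B_{b\Lambda}$, so that $f=\chi(h^2\Delta)f$. Lemmas (\ref{smooth-lemma}) and (\ref{packet-lemma}) give
\[
|df(x)|\leq\tfrac12\Lip(f)+C\Lip_\Lambda(f)+Ch\Lip(f).
\]
We take the supremum over $x$ and choose $\Lambda_0$ so that $Ch\leq\frac14$.
\end{proof}

To bring the constant close to $1$, we smooth with a positive kernel. As with the kernels of Fej\'er and Jackson, and the one in \cite{LvS}, it is the square of a band-limited function.

\begin{notation}\label{chi-notation}
For each $d\geq1$, fix a real radial Schwartz function $u_d$ on $\R^d$ with $\|u_d\|_2=1$, whose Fourier transform has compact support in $\{|\zeta|<\frac12\}$. The Fourier transform of $u_d^2$ is smooth and radial. It can thus be written $\chi_d(|\zeta|^2)$, with $\chi_d\in C_c^\infty((-\infty,1))$ and $\chi_d(0)=1$.
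\end{notation}

\begin{theorem}\label{band-thm}
Let $0<b<2$. There are $C,\Lambda_0>0$ such that, if $\Lambda\geq\Lambda_0$ and $1\leq R\leq b\Lambda$, then $\tau_\Lambda$ is a $\frac CR$-bridge builder for $\E_{\Lambda,R}$. In particular $(\E_{\Lambda,R},\Lip)$ is a compact quantum metric space and, after enlarging $C$,
\[
\frac1{CR}\leq\distq((\E_{\Lambda,R},\Lip),(\A,\Lip))\leq\frac CR .
\]
\end{theorem}

\begin{proof}
Let $\sigma_R=\chi_n(\Delta/R^2)$. This operator maps $\A$ into $\B_R$, and $k_{\chi_n}=u_n^2$ is a probability density. By Lemma (\ref{smooth-lemma}) and \eqref{omega-eq},
\[
\|f-\sigma_Rf\|_\infty\leq\frac CR\Lip(f),\qquad\Lip(\sigma_Rf)\leq\Big(1+\frac CR\Big)\Lip(f).
\]
We rescale $\sigma_Rf$ as in Remark (\ref{rescale-rmk}) and compress it. By \eqref{easy-eq}, this gives Condition (1) of Definition (\ref{bb-def}).

Now let $T=\tau_\Lambda(f)$ with $f\in\B_R$. By Proposition (\ref{reverse-prop}), $\Lip(f)\leq C\Lip(T)$. Lemma (\ref{smooth-lemma}), and Lemma (\ref{packet-lemma}) with $u=v=u_n$, then give
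\[
\|f-\sigma_\Lambda f\|_\infty\leq\frac C\Lambda\Lip(T),\qquad\Lip(\sigma_\Lambda f)\leq\Big(1+\frac C\Lambda\Big)\Lip(T).
\]
As $1/\Lambda\leq2/R$, rescaling $\sigma_\Lambda f$ gives Condition (2). Condition (3) is part of Lemma (\ref{packet-lemma}). Finally, $\dim\E_{\Lambda,R}\leq\dim\B_R\leq CR^n$ by Weyl's law, and Theorem (\ref{bb-thm}) applies.
\end{proof}

In this generality the number $2$ cannot be increased, even if $D$ is invariant under a transitive group of isometries.

\begin{example}\label{circle-ex}
On $\R/2\pi\Z$, with the trivial bundle of rank two, let
\[
D=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac d{dx}+\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
On the Fourier mode $p\in\Z$, the eigenvalues of $D$ are $1\pm\sqrt{p^2+1}$. Let $N\geq2$ and $\Lambda=\sqrt{N^2+1}-1$. The space $\Hil_\Lambda$ contains no mode with $|p|>N$. From each of the modes $p=\pm N$ it contains one line, with eigenvalue $-\Lambda$. These lines are spanned by the vectors $(1,-p-\sqrt{N^2+1})$, which are not orthogonal in $\C^2$. Hence $T=\tau_\Lambda(\cos2Nx)$ is nonzero, has trace zero, and is supported on a single eigenspace of $D$. So $T$ is not scalar, yet $\Lip(T)=0$. Thus $(\E_{\Lambda,2N},\Lip)$ and $(\E_\Lambda,\Lip)$ are not compact quantum metric spaces, and $2N/\Lambda\to2$ as $N\to\infty$.
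\end{example}

\section{Spectral Truncations of Compact Symmetric Spaces}

We now remove the restriction on frequencies when $M$ is symmetric. In contrast with Example (\ref{circle-ex}), the spaces $\Hil_\Lambda$ will be sums of full isotypic components.

\subsection{Preliminaries: Symmetric Spaces and Casimir Operators}

From now on, $M$ is a compact connected Riemannian symmetric space; flat factors are allowed. We refer to \cite{Helgason} for the following facts. Let $G_0$ be the identity component of the isometry group of $M$, with Lie algebra $\g$. Conjugation by the geodesic symmetry $s_x$ at $x$ is an involution $\theta_x$ of $G_0$ and of $\g$. We denote its eigenspaces for $1$ and $-1$ by $\mathfrak k_x$ and $\mathfrak p_x$. For $X\in\g$, let $X^\sharp(x)=\frac d{dt}\big|_{t=0}\exp(-tX)x$. The map $X\mapsto X^\sharp(x)$ has kernel $\mathfrak k_x$. There is an inner product on $\g$, invariant under $G_0$ and all $\theta_x$, for which this map is an isometry from $\mathfrak p_x$ onto $T_xM$. We fix it, together with an orthonormal basis $X_1,\dots,X_N$.

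Let $G$ be a finite connected cover of $G_0$. In a unitary representation of $G$, we write the action of $\exp X$ as $e^{i\mu_X}$, and we set $\mu_j=\mu_{X_j}$. The Casimir operator is $\Omega=\sum_j\mu_j^2$. On functions, $(gf)(x)=f(g^{-1}x)$, so $\mu_X=-iX^\sharp$ and $\Omega=\Delta$.

\begin{definition}
The operator $D$ is \emph{of Casimir type} if a finite connected cover $G$ of $G_0$ acts smoothly and unitarily on $S$, covering its action on $M$, in such a way that $D$ commutes with $G$ and $D^2=\Omega+c_D$ for some $c_D\in\R$.
\end{definition}

\begin{example}\label{casimir-ex}
Suppose $M$ has a spin structure. The lifts of the elements of $G_0$ to it form a double cover of $G_0$; let $G$ be its identity component. Parthasarathy's formula \cite{Parthasarathy}, \cite[Section 3.5]{Friedrich} states that the Dirac operator satisfies $D^2=\Omega+\frac18\mathrm{scal}$, where $\mathrm{scal}$ is the constant scalar curvature. So $D$ is of Casimir type. On any compact symmetric space, the Hodge-de Rham operator $d+d^\ast$ on complex differential forms is of Casimir type as well, since its square is $\Omega$ \cite{IT}.
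\end{example}

We assume for the rest of the paper that $D$ is of Casimir type. Let $\gamma_X$ be the value of $\gamma$ on the covector field dual to $X^\sharp$. The tensor $\sum_jX_j^\sharp\otimes X_j^\sharp$ is the inverse of the metric. Therefore
\begin{equation}\label{D-mu-eq}
[D,f]=\sum_j(\mu_jf)\gamma_{X_j},\qquad\text{and so}\qquad D-\sum_j\gamma_{X_j}\mu_j\ \text{ is bounded.}
\end{equation}

Given a maximal abelian subalgebra $\mathfrak t\subseteq\g$ and a system of positive roots, we regard weights as elements of $\mathfrak t$: a vector $v$ has weight $\beta$ if $\mu_Xv=\ip\beta Xv$ for all $X\in\mathfrak t$. Let $V_\pi$ be the irreducible representation with highest weight $\pi$, and $\Hil[\pi]$ the corresponding isotypic subspace of $\Hil$. Let $\rho$ be the half sum of the positive roots. We recall the following facts from \cite{Knapp}.
\begin{itemize}
\item On $V_\pi$, the operator $\Omega$ is the scalar $\cas(\pi)=|\pi+\rho|^2-|\rho|^2\geq|\pi|^2$.
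\item If $\beta$ is a weight of $V_\eta$, then $\ip\beta\xi\leq\ip\eta\xi$ for all dominant $\xi$. Also $|\beta|\leq|\eta|$, with equality only on the Weyl orbit of $\eta$.
\item Each irreducible summand of $V_\eta\otimes V_\pi$ has highest weight $\pi+\beta$ for some weight $\beta$ of $V_\eta$. By the first two facts, $\cas(\pi+\beta)\leq\cas(\pi+\eta)$.
\end{itemize}
Each $\Hil[\pi]$ is a finite dimensional $D$-invariant space of smooth spinors, and
\begin{equation}\label{window-eq}
\Hil_\Lambda=\bigoplus\big\{\Hil[\pi]:\cas(\pi)\leq\Lambda^2-c_D\big\}.
\end{equation}

\subsection{Spinors at the Edge of the Spectrum}

In this subsection we fix a sequence $\Lambda_m\to\infty$ and set $h_m=1/\Lambda_m$. For sequences in $\Hil$, we write $\psi_m\approx\psi'_m$ when $\|\psi_m-\psi'_m\|\to0$.

\begin{definition}
A bounded sequence $\psi_m\in\Hil_{\Lambda_m}$ \emph{has momentum} $\xi\in\g$ if $h_m\mu_X\psi_m\approx\ip\xi X\psi_m$ for all $X\in\g$.
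\end{definition}

Such a sequence concentrates on the closed set
\[
F_\xi=F_{-\xi}=\{x\in M:\xi\in\mathfrak p_x\}.
\]

\begin{lemma}\label{support-lemma}
If $(\psi_m)$ has momentum $\xi$, then $h_mD\psi_m\approx\gamma_\xi\psi_m$. Moreover, $a\psi_m\approx0$ for every continuous endomorphism $a$ of $S$ which vanishes on $F_\xi$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{D-mu-eq}. Let $\sum_jb_j(x)X_j$ be the orthogonal projection of $\xi$ on $\mathfrak k_x$, and let $r(x)=\sum_jb_j(x)\ip\xi{X_j}$ be its squared norm. The vector field $\sum_jb_jX_j^\sharp$ is zero, so $\sum_jb_j\mu_j$ has order zero and is bounded. Thus $r\psi_m\approx h_m\sum_jb_j\mu_j\psi_m\approx0$. The zero set of $r$ is $F_\xi$. By compactness, for each $\delta>0$ there is $C_\delta$ with $\|a(x)\|\leq\delta+C_\delta r(x)$ on $M$. The second assertion follows.
\end{proof}

We next construct the functions by which we will divide. They are highest weight vectors of spherical representations, familiar from the Cartan-Helgason theorem. The Cartan embedding gives a short proof of the properties we need.

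\begin{lemma}\label{Phi-lemma}
Let $\xi\in\g\setminus\{0\}$ with $F_\xi\neq\emptyset$. There are a maximal abelian subalgebra $\mathfrak t\ni\xi$, a positive system for which $\xi$ is dominant, and a set of dominant weights whose real span contains $\xi$, such that each weight $\eta$ in this set has the following properties.
\begin{enumerate}
\item Every weight $\beta\neq\eta$ of $V_\eta$ satisfies $\ip\beta\xi<\ip\eta\xi$.
\item There is a highest weight vector $\Phi\in C^\infty(M,\C)$ of weight $\eta$ such that $|\Phi|=1$ and $[D,\Phi]=\Phi\gamma_\eta$ at every point of $F_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in F_\xi$ and write $\theta=\theta_o$. Choose a maximal abelian subspace $\mathfrak a$ of $\mathfrak p_o$ containing $\xi$, and a maximal abelian subalgebra $\mathfrak t\supseteq\mathfrak a$ of $\g$. For $X\in\mathfrak t$, the element $X-\theta X\in\mathfrak p_o$ commutes with $\mathfrak a$, so it lies in $\mathfrak a$. Thus $\theta$ preserves $\mathfrak t$, and with it the weight lattice of $G_0$. Choose a positive system making $\xi$ dominant, and let
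\[
\mathfrak c=\{\lambda\in\mathfrak t:\theta\lambda=-\lambda,\text{ and }\ip\alpha\lambda=0\text{ for all roots }\alpha\perp\xi\}.
\]
These equations are rational with respect to the weight lattice, so the weights in $\mathfrak c$ form a lattice spanning $\mathfrak c$. Consider the $\lambda\in\mathfrak c$ such that $\ip\alpha\lambda>0$ for every root $\alpha$ with $\ip\alpha\xi>0$. They form an open cone in $\mathfrak c$ containing $\xi$. The weights in this cone are dominant and span $\mathfrak c$. We show that $\eta=2\lambda$ has the two properties for each such weight $\lambda$.

Let $\alpha\perp\xi$ be a root. It is orthogonal to $\lambda$, so the root vectors for $\pm\alpha$ annihilate the highest weight vectors of $V_\lambda$ and $V_\eta$. By the Poincar\'e-Birkhoff-Witt theorem, every other weight of $V_\eta$ is obtained from $\eta$ by subtracting roots $\alpha$ with $\ip\alpha\xi>0$. This proves (1).

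Let $v\in V_\lambda$ be a unit highest weight vector. Then $\ip v{\mu_Xv}=\ip\lambda X$ for all $X\in\g$. The centralizer $Z$ of $\xi$ in $G_0$ is the centralizer of a torus, so it is connected. By the previous paragraph, $Z$ preserves the line $\C v$. Let $q(x)=s_xs_o$. Then $q(gx)=g\,q(x)\,\theta(g)^{-1}$ for $g\in G_0$, and in particular $q(x)\in G_0$. Define
\[
\Phi(x)=\ip{q(x)v}v,\qquad\text{so that}\qquad(g\Phi)(x)=\ip{q(x)\theta(g)v}{gv}.
\]
Let $V'$ be the complex conjugate of the representation $V_\lambda\circ\theta$. The last formula shows that $\Phi$ is the image of $\overline v\otimes v$ under an equivariant map $V'\otimes V_\lambda\to C^\infty(M,\C)$. The vector $\overline v\in V'$ has weight $-\theta\lambda=\lambda$. This weight is dominant and has maximal norm among the weights of the irreducible representation $V'$, so it is the highest weight. As $\Phi(o)=1$, the function $\Phi$ is a nonzero highest weight vector of weight $2\lambda$.

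Let $x\in F_\xi$. Then $\operatorname{Ad}(q(x))\xi=\theta_x\theta\xi=\xi$, so $q(x)\in Z$ and $v$ is an eigenvector of the unitary $q(x)$. Hence $|\Phi(x)|=1$. Differentiating the formula for $g\Phi$ gives
\begin{align*}
(\mu_X\Phi)(x)&=\ip{q(x)v}{\mu_Xv}-\ip{q(x)\mu_{\theta X}v}v\\
&=\Phi(x)\big(\ip\lambda X-\ip\lambda{\theta X}\big)=\Phi(x)\ip\eta X .
\end{align*}
By \eqref{D-mu-eq}, $[D,\Phi]=\Phi\gamma_\eta$ at $x$.
\end{proof}

The next lemma is the approximate division announced in the introduction. It shifts highest weights by tensoring with a fixed representation, in the spirit of translation functors \cite{Zuckerman}.

\begin{lemma}\label{division-lemma}
Let $(\psi_m)$ have momentum $\xi$, where $\xi$ is dominant and $|\xi|=1$. Let $\Phi\in C^\infty(M,\C)$ be a highest weight vector whose weight $\eta$ has Property (1) of Lemma (\ref{Phi-lemma}). Then there are smooth spinors $\phi_m\approx\overline\Phi\psi_m$ such that
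\[
\Phi\phi_m\in\Hil_{\Lambda_m}\qquad\text{and}\qquad[D,\Phi]\phi_m\in\Hil_{\Lambda_m}.
\]
\end{lemma}

\begin{proof}
Let $\mathscr N_m$ be the sum of the spaces $\Hil[\kappa]$ with $\cas(\kappa+\eta)\leq\Lambda_m^2-c_D$. Multiplication of spinors by functions is equivariant. By the tensor product rule and \eqref{window-eq}, $\Phi\mathscr N_m\subseteq\Hil_{\Lambda_m}$. Both $\mathscr N_m$ and $\Hil_{\Lambda_m}$ are $D$-invariant, so $[D,\Phi]\mathscr N_m\subseteq\Hil_{\Lambda_m}$ too. It remains to show that the distance from $\overline\Phi\psi_m$ to $\mathscr N_m$ tends to $0$.

Let $\psi_{m,\pi}$ be the component of $\psi_m$ in $\Hil[\pi]$. If it is nonzero, then $|h_m\pi|^2\leq1-c_Dh_m^2$. Moreover $\mu_\xi\leq\ip\pi\xi$ on $\Hil[\pi]$. Since $|\xi|=1$, it follows that
\begin{equation}\label{weight-eq}
\sum_\pi|h_m\pi-\xi|^2\|\psi_{m,\pi}\|^2\leq(2-c_Dh_m^2)\|\psi_m\|^2-2\ip{\psi_m}{h_m\mu_\xi\psi_m}\longrightarrow0 .
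\end{equation}

Let $W$ be the span of the translates of $\overline\Phi$. It is the conjugate of $V_\eta$, and $\overline\Phi$ has weight $-\eta$. In $W\otimes\Hil$ we have an orthogonal decomposition
\[
\overline\Phi\otimes\psi_m=\sum_{\pi,\beta}y_{m,\pi,\beta},
\]
where $\beta$ runs over the weights of $W$, and $y_{m,\pi,\beta}$ lies in the isotypic subspace of $W\otimes\Hil[\pi]$ with highest weight $\pi+\beta$. This subspace is zero if $\pi+\beta$ is not dominant. Consider
\[
B=\sum_j\mu_j\otimes\mu_j=\tfrac12\big(\Omega_{W\otimes\Hil}-\Omega_W\otimes1-1\otimes\Omega_\Hil\big).
\]
By the first expression, $h_mB(\overline\Phi\otimes\psi_m)\approx(\mu_\xi\overline\Phi)\otimes\psi_m=-\ip\eta\xi\,\overline\Phi\otimes\psi_m$. By the second, $B$ multiplies $y_{m,\pi,\beta}$ by $\ip\pi\beta+O(1)$, where the error depends only on $W$ and $\beta$. Hence
\[
\sum_{\pi,\beta}\big|\ip{h_m\pi}\beta+\ip\eta\xi\big|^2\|y_{m,\pi,\beta}\|^2\longrightarrow0 .
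\]
By \eqref{weight-eq}, this remains true when $h_m\pi$ is replaced by $\xi$. There are finitely many weights $\beta$, and by Property (1), $\ip\xi{\beta+\eta}\neq0$ unless $\beta=-\eta$. Therefore
\[
\overline\Phi\otimes\psi_m\approx\sum_\pi y_{m,\pi,-\eta}.
\]
Apply the multiplication map $W\otimes\Hil\to\Hil$, which is bounded and equivariant. It sends a nonzero $y_{m,\pi,-\eta}$ into $\Hil[\pi-\eta]$, and this space lies in $\mathscr N_m$ because $\cas(\pi)\leq\Lambda_m^2-c_D$. The image of the right side is the required $\phi_m$.
\end{proof}

In the following proposition, only the compressions are assumed to be bounded. The functions themselves are arbitrary.

\begin{proposition}\label{anti-prop}
Let $f_m\in\A$, and suppose that the operators $T_m=\tau_{\Lambda_m}(f_m)$ are uniformly bounded. If $(\psi_m)$ has momentum $\xi$ and $(\psi'_m)$ has momentum $-\xi$, with $|\xi|=1$, then
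\[
\lim_{m\to\infty}\ip{\psi'_m}{h_m(DT_m+T_mD)\psi_m}=0 .
\]
\end{proposition}

\begin{proof}
If $F_\xi=\emptyset$, then $\psi_m\approx0$ by Lemma (\ref{support-lemma}). Otherwise, take $\eta$ and $\Phi$ as in Lemma (\ref{Phi-lemma}), and let $A=[D,\Phi]$, so that $A^\ast=-[D,\overline\Phi]$. Lemma (\ref{division-lemma}) applies to $(\psi_m)$, $\xi$, $\Phi$ and $\eta$. With the opposite positive system, it also applies to $(\psi'_m)$, $-\xi$, $\overline\Phi$ and $-\eta$. We obtain $\phi_m\approx\overline\Phi\psi_m$ and $\phi'_m\approx\Phi\psi'_m$ such that $\Phi\phi_m$, $A\phi_m$, $\overline\Phi\phi'_m$ and $A^\ast\phi'_m$ all lie in $\Hil_{\Lambda_m}$. The bundle endomorphism $A$ commutes with $\Phi$ and $f_m$, so we have the exact identity
\begin{equation}\label{exact-eq}
\ip{\overline\Phi\phi'_m}{T_mA\phi_m}=\ip{\phi'_m}{\Phi f_mA\phi_m}=\ip{A^\ast\phi'_m}{T_m\Phi\phi_m}.
\end{equation}
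On $F_\xi$ we have $|\Phi|^2=1$ and $\overline\Phi A=\Phi A^\ast=\gamma_\eta$. By Lemma (\ref{support-lemma}),
\[
\Phi\phi_m\approx\psi_m,\quad A\phi_m\approx\gamma_\eta\psi_m,\quad\overline\Phi\phi'_m\approx\psi'_m,\quad A^\ast\phi'_m\approx\gamma_\eta\psi'_m .
\]
As $(T_m)$ is bounded, Equation \eqref{exact-eq} yields
\[
\ip{\psi'_m}{T_m\gamma_\eta\psi_m}-\ip{\gamma_\eta\psi'_m}{T_m\psi_m}\longrightarrow0 .
\]
This expression is real linear in $\eta$, and $\xi$ is a linear combination of the weights $\eta$. So the same holds with $\xi$ in place of $\eta$. Finally, $\gamma_\xi\psi_m\approx h_mD\psi_m$ and $\gamma_\xi\psi'_m\approx-h_mD\psi'_m$ by Lemma (\ref{support-lemma}), which concludes the proof.
\end{proof}

\subsection{Main result}

We separate frequencies by averaging over $G$, a device used for quantum metrics in \cite{Rieffel04,GvS}. For $\chi\in C_c^\infty(\R)$, let $K_\chi$ be the Schwartz function on the Euclidean space $\g$ with Fourier transform $\chi(|\zeta|^2)$.

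\begin{lemma}\label{average-lemma}
Fix $\chi\in C_c^\infty(\R)$. Let $f\in\A$, $T=\tau_\Lambda(f)$ and $h=1/\Lambda$. Then
\begin{gather*}
\Lip_\Lambda(\chi(h^2\Delta)f)\leq(\|K_\chi\|_1+Ch)\Lip_\Lambda(f),\\
\Big\|\tau_\Lambda(\chi(h^2\Delta)f)-\int_\g K_\chi(X)e^{ih\mu_X}Te^{-ih\mu_X}\,dX\Big\|\leq Ch\|T\| .
\end{gather*}
\end{lemma}

\begin{proof}
Give $G$ its bi-invariant metric, and let $\nu_h$ be the measure $F\mapsto(\chi(h^2\Delta_G)F)(1)$ on $G$. Testing on matrix coefficients shows that $\int_Gg\,d\nu_h(g)=\chi(h^2\Omega)$ in every unitary representation. Since $P_\Lambda$ commutes with $G$, we get
\[
\tau_\Lambda(\chi(h^2\Delta)f)=\int_GgTg^{-1}\,d\nu_h(g).
\]
Apply Theorem (\ref{calculus-thm}) to $G$ in the exponential chart. It shows that $\nu_h$ differs by $O(h)$, in total variation, from the image of $K_\chi(X)dX$ under $X\mapsto\exp(hX)$. Conjugation by $G$ preserves both the norm and $\Lip$, so both inequalities follow.
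\end{proof}

We use Notation (\ref{chi-notation}) with $N=\dim\g$, and set $\Sigma_\Lambda=\chi_N(\Delta/\Lambda^2)$. This operator maps $\A$ into $\B_\Lambda$. Since $K_{\chi_N}=u_N^2$ is a probability density, Lemma (\ref{average-lemma}) gives
\begin{equation}\label{Sigma-eq}
\Lip_\Lambda(\Sigma_\Lambda f)\leq\Big(1+\frac C\Lambda\Big)\Lip_\Lambda(f).
\end{equation}

\begin{proposition}\label{tail-prop}
There are $C,\Lambda_0>0$ such that, for all $\Lambda\geq\Lambda_0$ and $f\in\A$,
\[
\|\tau_\Lambda(f-\Sigma_\Lambda f)\|\leq\frac C\Lambda\Lip_\Lambda(f).
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are $\Lambda_m=1/h_m\to\infty$ and $f_m\in\A$ such that $T_m=\tau_{\Lambda_m}(f_m-\Sigma_{\Lambda_m}f_m)$ has norm $1$, while $h_m\Lip_{\Lambda_m}(f_m)\to0$. By \eqref{Sigma-eq},
\begin{equation}\label{commute-eq}
\|h_m[D,T_m]\|\longrightarrow0 .
\end{equation}

Let $\mathfrak Q$ be the C*-algebra of bounded sequences of operators on the spaces $\Hil_{\Lambda_m}$, modulo the sequences tending to $0$ in norm. We represent it faithfully and unitally on a Hilbert space. Let $\mathbf T$ and $\mathbf p_X$ be the classes of $(T_m)$ and $(h_m\mu_X)$, and write $\mathbf p_j=\mathbf p_{X_j}$. These elements are self-adjoint, $\|\mathbf T\|=1$, and $\sum_j\mathbf p_j^2\leq1$. The $\mathbf p_X$ commute, since $[h_m\mu_X,h_m\mu_Y]$ has norm $O(h_m)$ on $\Hil_{\Lambda_m}$. Let $\Pi$ be their joint spectral measure, which is supported in the closed unit ball of $\g$.

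\begin{claim}\label{block-claim}
If $U,U'\subseteq\g$ are compact and $|\zeta-\zeta'|<2$ for all $\zeta\in U$ and $\zeta'\in U'$, then $\Pi(U)\mathbf T\Pi(U')=0$.
\end{claim}

\noindent\emph{Proof of Claim (\ref{block-claim}).} Choose $\chi\in C_c^\infty((-\infty,4))$ with $\chi(|\zeta-\zeta'|^2)=1$ on $U\times U'$. The function $f'_m=\chi(h_m^2\Delta)f_m$ lies in $\B_{b\Lambda_m}$ for a fixed $b<2$. We apply Lemma (\ref{smooth-lemma}), Proposition (\ref{reverse-prop}) and Lemma (\ref{average-lemma}) in turn. For large $m$ they give
\[
\|f'_m-\Sigma_{\Lambda_m}f'_m\|_\infty\leq Ch_m\Lip(f'_m)\leq Ch_m\Lip_{\Lambda_m}(f'_m)\leq Ch_m\Lip_{\Lambda_m}(f_m)\longrightarrow0 .
\]
The function on the left is $\chi(h_m^2\Delta)(f_m-\Sigma_{\Lambda_m}f_m)$. The second inequality of Lemma (\ref{average-lemma}) therefore implies
\begin{equation}\label{zero-eq}
\int_\g K_\chi(X)e^{i\mathbf p_X}\mathbf Te^{-i\mathbf p_X}\,dX=0 .
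\end{equation}
The integral passes to $\mathfrak Q$ because $X\mapsto e^{ih_m\mu_X}T_me^{-ih_m\mu_X}$ is bounded and Lipschitz, uniformly in $m$.

Partition $U$ and $U'$ into finitely many small Borel sets $U_k\ni\zeta_k$ and $U'_l\ni\zeta'_l$. By the choice of $\chi$,
\[
\int_\g K_\chi(X)\Big(\sum_ke^{i\ip{\zeta_k}X}\Pi(U_k)\Big)\mathbf T\Big(\sum_le^{-i\ip{\zeta'_l}X}\Pi(U'_l)\Big)dX=\Pi(U)\mathbf T\Pi(U').
\]
As the mesh tends to $0$, the two sums remain contractions and converge in norm, for each $X$, to $\Pi(U)e^{i\mathbf p_X}$ and $e^{-i\mathbf p_X}\Pi(U')$. By dominated convergence and \eqref{zero-eq}, the left side tends to $0$. The claim follows.

\begin{claim}\label{antipode-claim}
We have $\mathbf T\big(1-\sum_j\mathbf p_j^2\big)=0$, and $\mathbf p_j\mathbf T=-\mathbf T\mathbf p_j$ for all $j$.
\end{claim}

\noindent\emph{Proof of Claim (\ref{antipode-claim}).} In Claim (\ref{block-claim}), let $U$ be the closed unit ball and $U'$ the closed ball of radius $r<1$. Letting $r\to1$ gives the first identity.

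For the second, identify $\g$ with $\R^N$ and let $\delta>0$. For $k\in\Z^N$, let $\Pi_k$ be the spectral projection of the cube $\delta k+[-\delta/2,\delta/2)^N$. Two points of the closed unit ball are at distance $2$ only if they are opposite. By Claim (\ref{block-claim}), if $\Pi_k\mathbf T\Pi_l\neq0$, then the closures of the two cubes contain opposite points, and so $k+l\in\{-1,0,1\}^N$. In that case
\[
\|\Pi_k(\mathbf p_j\mathbf T+\mathbf T\mathbf p_j)\Pi_l\|\leq\tfrac\delta2+\delta|k_j+l_j|+\tfrac\delta2\leq2\delta .
\]
For a fixed value of $k+l$, these blocks have mutually orthogonal ranges and mutually orthogonal supports. Hence $\|\mathbf p_j\mathbf T+\mathbf T\mathbf p_j\|\leq2\cdot3^N\delta$. As $\delta$ is arbitrary, the claim follows.

\medskip

By Claim (\ref{antipode-claim}), $\mathbf T^2$ and the $\mathbf p_j$ generate a commutative unital C*-algebra. Choose a character taking the value $1$ at $\mathbf T^2$, and let $\xi_j$ be its value at $\mathbf p_j$. The vector $\xi=\sum_j\xi_jX_j$ has norm $1$, by the first identity of the claim. The character vanishes on the class of the sequence of positive operators
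\[
Q_m=\sum_j(h_m\mu_j-\xi_j)^2+(1-T_m^2)\qquad\text{on }\Hil_{\Lambda_m}.
\]
This class is therefore not invertible. So, along a subsequence, the smallest eigenvalue of $Q_m$ tends to $0$. We pass to this subsequence and choose corresponding unit eigenvectors $\psi_m$. Then $(\psi_m)$ has momentum $\xi$, and $\|T_m\psi_m\|\to1$.

By Claim (\ref{antipode-claim}), $(T_m\psi_m)$ has momentum $-\xi$. So does $\psi'_m=h_mDT_m\psi_m$, because $h_mD$ is a contraction on $\Hil_{\Lambda_m}$ commuting with $G$. Proposition (\ref{anti-prop}) and \eqref{commute-eq} give
\[
2\|\psi'_m\|^2=\ip{\psi'_m}{h_m(DT_m+T_mD)\psi_m}+\ip{\psi'_m}{h_m[D,T_m]\psi_m}\longrightarrow0 .
\]
On the other hand, $D^2=\Omega+c_D$ gives
\[
\|\psi'_m\|^2=\sum_j\|h_m\mu_jT_m\psi_m\|^2+c_Dh_m^2\|T_m\psi_m\|^2\longrightarrow|\xi|^2=1 .
\]
This contradiction proves the proposition.
\end{proof}

We can now prove our main theorem.

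\begin{theorem}\label{main-thm}
Let $M$ be a compact connected Riemannian symmetric space, and let $D$ be an operator of Dirac type on $M$ which is of Casimir type. There are $C,\Lambda_0>0$ such that $\tau_\Lambda$ is a $\frac C\Lambda$-bridge builder for $\E_\Lambda$ whenever $\Lambda\geq\Lambda_0$. In particular $(\E_\Lambda,\Lip)$ is a compact quantum metric space and, after enlarging $C$,
\[
\frac1{C\Lambda}\leq\distq((\E_\Lambda,\Lip),(\A,\Lip))\leq\frac C\Lambda .
\]
This applies to the Dirac operator of every spin structure on $M$, and to the Hodge-de Rham operator of $M$.
\end{theorem}

\begin{proof}
Condition (1) of Definition (\ref{bb-def}) holds with $T=\tau_\Lambda(f)$, by \eqref{easy-eq}. Condition (3) is part of Lemma (\ref{packet-lemma}).

For Condition (2), let $T=\tau_\Lambda(f)\in\E_\Lambda$, and put $T'=\tau_\Lambda(\Sigma_\Lambda f)\in\E_{\Lambda,\Lambda}$. By Proposition (\ref{tail-prop}) and \eqref{Sigma-eq},
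\[
\|T-T'\|\leq\frac C\Lambda\Lip(T),\qquad\Lip(T')\leq\Big(1+\frac C\Lambda\Big)\Lip(T).
\]
Theorem (\ref{band-thm}), with $b=1$ and $R=\Lambda$, provides $f'\in\A$ with $\Lip(f')\leq\Lip(T')$ and $\|\tau_\Lambda(f')-T'\|\leq C\Lip(T')/\Lambda$. Rescaling $f'$ as in Remark (\ref{rescale-rmk}), with $\ell=\Lip(T)$, gives Condition (2).

It remains to bound $\dim\E_\Lambda$. For an operator $T$ on $\Hil_\Lambda$, the Hilbert-Schmidt norm satisfies
\[
\sum_j\|[\mu_j,T]\|_2^2\leq2\sum_j\big(\|\mu_jT\|_2^2+\|T\mu_j\|_2^2\big)\leq4(\Lambda^2-c_D)\|T\|_2^2 .
\]
So the Casimir operator of the conjugation action is at most $4(\Lambda^2-c_D)$. As $\tau_\Lambda$ is equivariant, it annihilates every eigenfunction of $\Delta$ with a larger eigenvalue. Hence $\E_\Lambda=\E_{\Lambda,3\Lambda}$ for large $\Lambda$, and $\dim\E_\Lambda\leq C\Lambda^n$ by Weyl's law. Theorem (\ref{bb-thm}) now gives both bounds. The last sentence of the theorem follows from Example (\ref{casimir-ex}).
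\end{proof}

The theorem also identifies the truncated Connes distance. A state $\nu$ of $\E_\Lambda$ defines a probability measure $\nu\circ\tau_\Lambda$ on $M$; for the vector state of a spinor $\psi$, this measure has density $|\psi|^2$.

\begin{corollary}
Under the hypotheses of Theorem (\ref{main-thm}), for all $\Lambda\geq\Lambda_0$ and all $\nu,\nu'\in\St(\E_\Lambda)$,
\[
0\leq\mk_\Lip(\nu,\nu')-\mk_\Lip(\nu\circ\tau_\Lambda,\nu'\circ\tau_\Lambda)\leq\frac C\Lambda .
\]
In particular, there are vector states $\nu_x$ of $\E_\Lambda$, for $x\in M$, such that $\mk_\Lip(\nu_x,\nu_y)$ differs from the geodesic distance between $x$ and $y$ by at most $C/\Lambda$.
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{easy-eq}, as already noted in \cite{DLM}. For the upper bound, let $T\in\E_\Lambda$ with $\Lip(T)\leq1$. Condition (2) of Definition (\ref{bb-def}) gives $f\in\A$ with $\Lip(f)\leq1$ and
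\[
|\nu(T)-\nu'(T)|\leq|\nu(\tau_\Lambda(f))-\nu'(\tau_\Lambda(f))|+\frac C\Lambda .
\]
For the last assertion, take the vector states given by Condition (3).
\end{proof}

\end{document}
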